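\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\PC}{PC}

\begin{document}

\title[Divisible codes spanned by codewords of weight $\Delta$]{A short proof of the classification of $\Delta$-divisible linear codes spanned by codewords of weight $\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiermaier and Kurz have shown that a $\Delta$-divisible linear code spanned by codewords of weight $\Delta$ decomposes into repetitions of simplex codes, binary first order Reed-Muller codes and binary parity check codes.
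We give a short and self-contained proof, which reads off an entire direct summand from a single maximal constant weight subcode.
As an application, we show that a code spanned by its codewords of minimum weight $d$ is $d$-divisible as soon as it has no weight strictly between $d$ and $2d$.
\end{abstract}

\maketitle

\section{Introduction}

By a $q$-ary \emph{code} we mean a linear subspace $C$ of $\F_q^n$.
For a \emph{codeword} $c\in C$, the set $\supp(c)=\{i\mid c_i\neq 0\}$ is its \emph{support} and $\wt(c)=\#\supp(c)$ is its \emph{weight}.
If all weights are multiples of the positive integer $\Delta$, then $C$ is \emph{$\Delta$-divisible}.
This notion goes back to Ward \cite{Ward81}; a survey is given in \cite{Kurz}.

Pless and Sloane \cite[Th.~6.5]{PS} determined the binary self-orthogonal codes spanned by codewords of weight~$4$.
These codes are $4$-divisible, and Kiermaier and Kurz extended the classification to all $q$ and $\Delta$.
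The purpose of this note is a simpler proof of their result.
We write $\Sim_q(k)$, $\RM_2(k)$ and $\PC_2(k)$ for the simplex code, the binary first order Reed-Muller code and the binary parity check code of dimension $k$, and $\mu\cdot C$ for the $\mu$-fold repetition of $C$.

\begin{Theorem}[{\cite[Th.~1]{KK}}]\label{thm:main}
	Suppose that the $q$-ary code $C$ is $\Delta$-divisible and spanned by its codewords of weight $\Delta$, and let $q^a$ be the highest power of $q$ dividing $\Delta$.
	After deleting its zero positions, $C$ is isomorphic to a direct sum of codes from the following list.
	\begin{enumerate}[(i)]
		\item\label{type:sim} $\frac{\Delta}{q^{k-1}}\cdot\Sim_q(k)$, where $1\le k\le a+1$.
		\item\label{type:rm} $\frac{\Delta}{2^{k-2}}\cdot\RM_2(k)$, where $q=2$ and $3\le k\le a+2$.
		\item\label{type:pc} $\frac{\Delta}{2}\cdot\PC_2(k)$, where $q=2$, $a\ge 1$ and $k\ge 4$.
	\end{enumerate}
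	The code $C$ determines how often each member of the list occurs.
\end{Theorem}

Zero codes are included as the empty direct sum.

The proof in \cite{KK} builds up an indecomposable code one dimension at a time.
It consists of one induction for $q\neq 2$ and another one for $q=2$, the latter resting on a separate extension lemma for each of the three families.
It uses Bonisoli's theorem on constant weight codes \cite{Bonisoli}, Ward's theorems on repetitions \cite{Ward81} and on residuals \cite{Ward98} of divisible codes, and the first four Pless power moments.

Here we start from a subcode $S$ which is \emph{maximal} among those of constant weight $\Delta$.
The codewords of weight $\Delta$ that meet the support of $S$ span a direct summand $D$.
If $D\neq S$, maximality forces $q=2$, and $D$ is spanned by $S$ together with codewords of weight $2\Delta$ covering the support of $S$.
If there is one such codeword, $D$ is of type~\ref{type:rm}, and if there are several, it is of type~\ref{type:pc}.
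So extensions of Reed-Muller codes and of parity check codes never have to be examined, and there are no exceptional cases in small dimension.
Of the tools named above only Bonisoli's theorem remains, and we include its short proof.

Among related results, we mention the characterization of repeated first order Reed-Muller codes by Jungnickel and Tonchev \cite{JT}, and the correspondence between the summands for $(q,\Delta)=(2,4)$ and the root lattices $D_{2j}$, $E_7$ and $E_8$, see \cite[Sec.~1.1]{EK}.
Neither is used below.

\section{Preliminaries}\label{sec:prelim}

The support of a code is the union of the supports of its codewords.
Its size is the \emph{effective length}, and the positions outside of it are the \emph{zero positions}.
Two codewords or subcodes \emph{meet} if their supports intersect.
Codes are \emph{isomorphic} if they differ by a permutation of the positions, a scaling of the positions by non-zero factors and a field automorphism.
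Following \cite{KK}, the symbol $\cong_0$ stands for isomorphism up to zero positions.
If $C$ is the sum of two subcodes $D$ and $D'$ that do not meet, then $C\cong_0 D\oplus D'$.

We fix $\Delta$ and call a codeword \emph{short} if it has weight $\Delta$.
A code has \emph{constant weight $\Delta$} if all its non-zero codewords are short.
In such a code any two non-zero codewords meet, as otherwise their sum would have weight $2\Delta$.

For the uniqueness statement, let $\Gamma(C)$ be the graph on the short codewords of $C$ in which two distinct codewords are adjacent if they meet (compare the proof of \cite[Lemma~3.2]{KK}).
The following descriptions show that each code listed in Theorem~\ref{thm:main} is $\Delta$-divisible, is spanned by its short codewords and has a connected graph.
\begin{enumerate}[(i)]
	\item The code $\Sim_q(k)$ is generated by a matrix having one non-zero column from each $1$-dimensional subspace of $\F_q^k$.
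	It has constant weight $q^{k-1}$, so its graph is complete.
	\item The code $\RM_2(k)$ is generated by the matrix whose columns are the vectors of $\F_2^k$ with last entry~$1$.
	Apart from the zero word and the all-one word, it consists of $2^k-2$ codewords of weight $2^{k-2}$.
	For $k\geq 3$ there are at least six of them, and each one meets all the others except for its complement.
	\item The code $\PC_2(k)$ consists of the even weight vectors in $\F_2^{k+1}$.
	The supports of its codewords of weight~$2$ are all the pairs of positions.
\end{enumerate}

The next lemma is Bonisoli's theorem \cite{Bonisoli}, which follows from a standard double count.

\begin{Lemma}\label{lem:bonisoli}
	A $q$-ary code $S$ of dimension $m\ge 1$ and constant weight $\Delta$ satisfies
	\begin{equation}\label{eq:support}
		\#\supp(S)=\Delta+\frac{\Delta}{q}+\dots+\frac{\Delta}{q^{m-1}}\text{.}
	\end{equation}
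	Moreover, $\mu=\Delta/q^{m-1}$ is an integer and $S\cong_0\mu\cdot\Sim_q(m)$.
\end{Lemma}

\begin{proof}
	At each position of $\supp(S)$, exactly $q^m-q^{m-1}$ codewords are non-zero.
	Hence $(q^m-q^{m-1})\cdot\#\supp(S)=(q^m-1)\Delta$, which is \eqref{eq:support}.
	Let $G$ be a generator matrix of $S$ and $v\in\F_q^m$ a non-zero column vector.
	The subcode $H=\{uG\mid uv=0\}$ has dimension $m-1$, so $\#\supp(H)$ is the sum \eqref{eq:support} without its last term.
	Thus $\supp(S)\setminus\supp(H)$ has size $\mu$.
	These are precisely the positions where the column of $G$ is a non-zero multiple of $v$.
\end{proof}

\section{The characterization}\label{sec:characterization}

Let $C$ be a non-zero $q$-ary code spanned by short codewords.
Instead of $\Delta$-divisibility, we only assume the following consequence of it:
\begin{equation}\label{eq:gap}
	\text{Every non-zero codeword of $C$ of weight less than $2\Delta$ is short.}\tag{$*$}
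\end{equation}
The first lemma is a form of \cite[Lemma~3.1]{KK}.

\begin{Lemma}\label{lem:pair}
	If two linearly independent short codewords $x,y\in C$ meet, then $\langle x,y\rangle$ has constant weight~$\Delta$ and $\#(\supp(x)\setminus\supp(y))=\Delta/q$.
\end{Lemma}

\begin{proof}
	The support $\supp(x)\cup\supp(y)$ of $\langle x,y\rangle$ has size less than $2\Delta$, so \eqref{eq:gap} gives the first claim.
	Then by \eqref{eq:support}, this size equals $\Delta+\Delta/q$.
\end{proof}

Now choose an inclusion-maximal subcode $S$ of $C$ of constant weight $\Delta$, and put
\[
	m=\dim(S)\text{,}\qquad T=\supp(S)\text{,}\qquad D=\langle c\in C\mid c\text{ is short and meets }S\rangle\text{.}
\]
Note that $m\geq 1$ and $S\subseteq D$.
The next lemma will allow us to split off $D$ as a direct summand.

\begin{Lemma}\label{lem:split}
	Every short codeword $x\in C$ that meets $D$ lies in $D$.
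\end{Lemma}

\begin{proof}
	This is clear if $x$ meets $S$, so assume that $x$ vanishes on $T$.
	As $x$ meets $D$, it meets a short codeword $c$ that does not vanish on $T$.
	In particular, $x$ and $c$ are linearly independent.
	The codeword $x+c$ is short by Lemma~\ref{lem:pair}, and it agrees with $c$ on $T$.
	So both $c$ and $x+c$ lie in $D$, and hence so does $x$.
\end{proof}

The following lemma is the main step.
For $q=2$ it corresponds to \cite[Lemma~3.4]{KK}, which is derived there from the divisibility of residual codes.

\begin{Lemma}\label{lem:cover}
	Suppose that a short codeword $c\in C\setminus S$ meets $S$.
	Then $q=2$, $m\ge 2$, and the coset $c+S$ contains a codeword of weight $2\Delta$ whose support contains $T$.
\end{Lemma}

\begin{proof}
	If $c$ met every non-zero codeword of $S$, then $\langle S,c\rangle$ would have constant weight $\Delta$ by Lemma~\ref{lem:pair}, contrary to the maximality of $S$.
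	So some non-zero $t\in S$ does not meet $c$, and $\wt(c+t)=2\Delta$.

	Let $s\in S$ be any codeword meeting $c$.
	It is not a multiple of $t$, so $m\geq 2$.
	Moreover, $s$ meets $t$, since $S$ has constant weight.
	As $c$ and $t$ have disjoint supports,
	\[
		\supp(s)=\bigl(\supp(s)\setminus\supp(c)\bigr)\cup\bigl(\supp(s)\setminus\supp(t)\bigr)\text{.}
	\]
	The set on the left has size $\Delta$, and by Lemma~\ref{lem:pair} both sets on the right have size $\Delta/q$.
	Therefore $q=2$ and these two sets are disjoint, which means that $\supp(s)\subseteq\supp(c)\cup\supp(t)=\supp(c+t)$.

	The codewords $s\in S$ meeting $c$ form the complement of a proper subspace of $S$, so they span $S$.
	Hence $T\subseteq\supp(c+t)$.
\end{proof}

\subsection{Non-binary codes}

For $q\neq 2$, Lemma~\ref{lem:cover} shows that $D=S$.
By Lemma~\ref{lem:bonisoli}, up to zero positions this is a code of type~\ref{type:sim}.

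\subsection{Binary codes}

For $q=2$, the case $D=S$ again gives type~\ref{type:sim}.
The remaining case gives the other two types.

\begin{Lemma}\label{lem:binary}
	If $q=2$ and $D\neq S$, then up to zero positions, $D$ is isomorphic to a code of type~\ref{type:rm} or~\ref{type:pc} in Theorem~\ref{thm:main}.
\end{Lemma}

\begin{proof}
	Let $e_1,\dots,e_r$ be the distinct codewords of $D$ of weight $2\Delta$ whose support contains $T$.
	By Lemma~\ref{lem:cover}, we have $m\ge 2$, $r\ge 1$ and $D=\langle S,e_1,\dots,e_r\rangle$.
	Let $G$ be a generator matrix of $S$ and $\mu=\Delta/2^{m-1}$.
	By Lemma~\ref{lem:bonisoli}, every non-zero vector of $\F_2^m$ occurs exactly $\mu$ times as a column of $G$, and $\#T=2\Delta-\mu$.
	So each of the sets $P_i=\supp(e_i)\setminus T$ has size $\mu$.

	Case 1: $r=1$.
	On $\supp(D)=T\cup P_1$, every vector of $\F_2^m$, now including the zero vector, occurs exactly $\mu$ times as a column of $G$, and $e_1$ is the all-one word.
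	Appending the row $e_1$ to $G$, we see that $D\cong_0\mu\cdot\RM_2(k)$ with $k=m+1\ge 3$.
	As $\mu=\Delta/2^{k-2}$ is an integer, $k\le a+2$.

	Case 2: $r\ge 2$.
	For $i\neq j$, property \eqref{eq:gap} and $m\geq 2$ give
	\[
		\Delta\le\wt(e_i+e_j)=2\mu-2\,\#(P_i\cap P_j)\le 2\mu\le\Delta\text{.}
	\]
	Hence the sets $P_i$ are pairwise disjoint and $\mu=\Delta/2$, so $m=2$ and $a\geq 1$.
	The three non-zero column vectors of $G$ divide $T$ into three blocks of size $\mu$.
	Together with $P_1,\dots,P_r$, they partition $\supp(D)$ into $r+3$ blocks of size $\mu$.
	The support of a non-zero codeword of $S$ is a union of two blocks, and that of $e_i$ is a union of four blocks.
	So up to zero positions, $D$ is contained in a copy of $\mu\cdot\PC_2(r+2)$.
	Since $e_i$ is non-zero on $P_i$, where $S$ and all other $e_j$ vanish, $\dim(D)=r+2$.
	Therefore $D\cong_0\frac{\Delta}{2}\cdot\PC_2(k)$ with $k=r+2\ge 4$.
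\end{proof}

\subsection{The decomposition}

It remains to put the summands together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We show by induction on the dimension that the decomposition exists for every code $C$ that satisfies \eqref{eq:gap} and is spanned by short codewords.
	For a zero code there is nothing to prove.
	Otherwise, take $D$ as above; we have seen that up to zero positions, it is isomorphic to a code from the list.
	Let $D'$ be the span of the short codewords that do not meet $D$.
	By Lemma~\ref{lem:split}, $C=D+D'$ and thus $C\cong_0 D\oplus D'$.
	The induction hypothesis applies to $D'$.

	For the uniqueness, consider any decomposition of $C$ into codes from the list, and regard the summands as subcodes of $C$.
	Their non-zero weights are at least $\Delta$, so every short codeword of $C$ lies in a single summand.
	Distinct summands do not meet, and by Section~\ref{sec:prelim}, each summand is spanned by its short codewords and has a connected graph.
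	So the summands are exactly the spans of the connected components of $\Gamma(C)$.
	Finally, a member of the list is determined by its dimension and its effective length, since for $q=2$ the latter is less than $2\Delta$ in type~\ref{type:sim}, equal to $2\Delta$ in type~\ref{type:rm} and greater than $2\Delta$ in type~\ref{type:pc}.
\end{proof}

\section{An application}

As the decomposition was obtained from \eqref{eq:gap} alone, we get a criterion for divisibility.

\begin{Corollary}
	Let $C$ be a non-zero $q$-ary code spanned by its codewords of minimum weight $d$.
	Then $C$ is $d$-divisible if and only if no codeword has a weight strictly between $d$ and $2d$.
\end{Corollary}

\begin{proof}
	The condition is clearly necessary.
	Conversely, it implies \eqref{eq:gap} for $\Delta=d$.
	By Section~\ref{sec:characterization}, up to zero positions $C$ is then isomorphic to a direct sum of codes listed in Theorem~\ref{thm:main}, all of which are $d$-divisible.
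\end{proof}

\end{document}
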